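# Rigidity of self-similarity for fractional Brownian motion on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Coutin proved that if fractional Brownian motion on a Lie group, with Hurst parameter $H>1/3$, is self-similar under a contracting one-parameter group of automorphisms, then it lives on a Carnot group. We prove two stronger characterizations, both for all $H>1/4$. First, one automorphism relating two one-time marginals suffices. (If $H>1/2$ and the group is not solvable, one of the two times must be small.) Second, given two-time marginals, the scaling map may be an arbitrary injective Borel map. For $H\ne1/2$ it is then automatically an automorphism of a Carnot group. For $H=1/2$ further groups occur, and we classify them.

## 1. Introduction

Let $G\neq\{e\}$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $V_1,\dots,V_d\in\mathfrak g$. Let $B^1,\dots,B^d$ be independent fractional Brownian motions (fBm) with Hurst parameter $H\in(1/4,1)$, and put $B=\sum_i B^iV_i$. *Fractional Brownian motion on $G$* is the rough path solution of
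$$dX_t=X_t\,dB_t,\qquad X_0=e .$$
Its law depends on the $V_i$ only through the *covariance* $Q=\sum_i V_i\otimes V_i$. We may therefore take the $V_i$ linearly independent, and we declare them an orthonormal basis of their span $\mathfrak v$. Unless stated otherwise, $\mathfrak v$ generates $\mathfrak g$. The symbol $\sim$ denotes equality in law.

Put $\mathfrak v^{(1)}=\mathfrak v$ and $\mathfrak v^{(k+1)}=[\mathfrak v,\mathfrak v^{(k)}]$. The pair $(G,\mathfrak v)$ is a *Carnot group* if $G$ is simply connected and $\mathfrak g=\bigoplus_k\mathfrak v^{(k)}$. In that case, let $\delta_\lambda$ be the automorphism acting by $\lambda^k$ on the layer $\mathfrak v^{(k)}$. Let $K$ be the compact group of automorphisms that map $\mathfrak v$ isometrically to itself. A *similarity of ratio $\lambda$* is an automorphism $\delta_\lambda k$ with $k\in K$.

### Previous results

The result we improve is the following, quoted from the arXiv version of [2].

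**Theorem (Baudoin–Coutin).** *Let $H>1/3$. Suppose there is a continuous family of automorphisms $(\Delta_c)_{c>0}$ such that $\Delta_{cc'}=\Delta_c\Delta_{c'}$, $\Delta_c\to e$ as $c\to0$, and $(\Delta_cX_t)_{t\ge0}\sim(X_{ct})_{t\ge0}$ for all $c$. Then $(G,\mathfrak v)$ is a Carnot group. In particular, $G\cong\mathbb R^d$ if $\mathfrak v=\mathfrak g$.*

The authors expected this to hold for $H>1/4$. I know of no stronger characterization for $H\neq1/2$.

More is known for processes with independent increments. Stable and semistable processes on groups are studied in [1, 11, 17]. Pap [16] and Neuenschwander [15] showed that a Gaussian convolution semigroup on a simply connected nilpotent group is determined by its time-one law. Maps preserving Brownian motion are studied by Tehranchi [18] on Euclidean spaces and by Evseev [6] on the Heisenberg group.

### New results

**Theorem A (one pair of marginals).** *Let $H\in(1/4,1)$. There is $T=T(G,Q,H)\in(0,\infty]$, with $T=\infty$ whenever $H\le1/2$ or $G$ is solvable, such that the following holds. Let $s,t>0$ be distinct with $\min(s,t)<T$, and let $\Phi$ be a Lie group automorphism of $G$. Then*
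$$\Phi(X_s)\sim X_t$$
*if and only if $(G,\mathfrak v)$ is a Carnot group and $\Phi$ is a similarity of ratio $(t/s)^H$.*

This contains the Baudoin–Coutin theorem and extends it to $H>1/4$. The one-parameter group and the contraction hypothesis are removed. Equality in law of processes is replaced by equality in law of two random variables. I do not know whether $T=\infty$ also holds when $H>1/2$ and $G$ is not solvable.

The second theorem makes no algebraic or continuity assumption on $\Phi$, and has no restriction on the times. Let $N$ be a Carnot group with Lie algebra $\mathfrak n$, and let $\mathfrak k$ be the Lie algebra of its group $K$. A *twist* is a linear map $\theta:\mathfrak n\to\mathfrak k$ that has commuting values and vanishes on $[\mathfrak n,\mathfrak n]+\theta(\mathfrak n)\mathfrak n$. Put $\tau(\exp x)=e^{\theta(x)}$. The graph of $\tau$ is a subgroup of $N\rtimes K$, so
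$$x*y=x\cdot\tau(x)(y)$$
is a group law on the manifold $N$. Call this group $N_\theta$, and equip it with the first layer of $\mathfrak n$ and its inner product.

For example, $\mathbb R\times\mathbb C$ has the twisted law $(a,z)*(a',z')=(a+a',z+e^{ia}z')$. This is the universal cover of the group of planar motions, which is not nilpotent.

**Theorem B (Borel scaling maps).** *Let $H\in(1/4,1)$, $c\in(0,\infty)\setminus\{1\}$ and $s>0$. Let $t_n>s$ with $t_n\to s$. For an injective Borel map $\Phi:G\to G$, the following are equivalent.*

1. *$(\Phi(X_s),\Phi(X_{t_n}))\sim(X_{cs},X_{ct_n})$ for every $n$.*
2. *$(\Phi(X_t))_{t>0}$ and $(X_{ct})_{t>0}$ have the same finite-dimensional laws.*
3. *If $H\ne1/2$: $(G,\mathfrak v)$ is a Carnot group, and $\Phi$ is Haar-a.e. a similarity of ratio $c^H$.*

   *If $H=1/2$: up to an isomorphism that is isometric on $\mathfrak v$, the pair $(G,\mathfrak v)$ is some $N_\theta$, and $\Phi$ is a.e. a similarity of $N$ of ratio $c^{1/2}$.*

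Thus fractional Brownian motion is strictly more rigid than Brownian motion. Three examples show why the hypotheses are needed.

* Injectivity cannot be dropped. On the circle, $z\mapsto z^2$ satisfies condition 2 with $c=2^{1/H}$.
* One-time marginals do not suffice in Theorem B. On $\mathbb C$, the nonlinear homeomorphism $\Phi(z)=c^Hze^{i|z|}$ satisfies $\Phi(X_t)\sim X_{ct}$ for every $t$ (compare [18]).
* Theorem A fails for Borel bijections on every $G$, because any two atomless Borel probability measures on $G$ are Borel isomorphic.

## 2. Preliminaries

Write $X_{s,t}=X_s^{-1}X_t$ and $\nabla f=\sum_i(V_if)V_i$. Let $dy$ denote right Haar measure. We use the following standard facts about Gaussian rough paths; see [4] and [7, Chapters 10 and 15].

**(F1)** $X$ exists for all time, since left invariance allows local solutions to be concatenated. Interpolate $B$ linearly along deterministic partitions of vanishing mesh. The corresponding ODE solutions converge to $X$ in probability, locally uniformly. The iterated integrals converge in every $L^p$, $p<\infty$.

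**(F2)** Consequently $X_{s,t}\sim X_{t-s}$, and $(X_{ct})_t$ is an fBm with covariance $c^{2H}Q$. A Lie homomorphism $\Phi$ maps $X$ to the solution driven by $d\Phi(B)$. In particular, a similarity of ratio $c^H$ of a Carnot group satisfies $(\Phi(X_t))_t\sim(X_{ct})_t$.

**(F3)** Fix $q>1/H$, and let $M_{s,t}$ be the homogeneous $q$-variation norm of the rough path on $[s,t]$. Then $\|M_{s,t}\|_{L^p}\le C_p(t-s)^H$. For $f\in C_c^\infty(G)$ and all $y\in G$,
$$|f(yX_{s,t})-f(y)-\langle\nabla f(y),B_t-B_s\rangle|\le C_fM_{s,t}^2 .$$
The same holds at $y=e$ for bounded smooth $f$. For small $M_{s,t}$ this is the first-order Euler estimate, and otherwise it follows from boundedness of $f$.

Densities for rough equations driven by fBm are well studied; see, for example, [3]. We need a lower bound that also retains the later increments. The proof is a version of the classical submersion method.

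**Lemma 1.** *Let $s>0$.*

(a) *The law of $X_s$ is equivalent to Haar measure.*

(b) *Every $x\in G$ has a relatively compact open neighbourhood $U$ with the following property. There are $\kappa>0$ and an event $A$ with $\mathbb P(A)>0$ such that, for all $t\ge s$ and all Borel $F\ge0$,*
$$\mathbb E\,F(X_s,X_{s,t})\ \ge\ \kappa\,\mathbb E\Big[1_A\int_UF(y,X_{s,t})\,dy\Big].$$

*Proof.* For a word $i_1,\dots,i_m$, put $\mathcal E(z)=e^{z_1V_{i_1}}\cdots e^{z_mV_{i_m}}$. By Chow's theorem, some such map is a submersion at some point, and every element of $G$ is a product of such exponentials. Appending factors, we see that any given element of $G$ equals $\mathcal E(z^0)$ for some word and some point $z^0$ where $\mathcal E$ is a submersion.

Choose smooth functions $\beta_k$ rising from $0$ to $1$, with $\dot\beta_k$ supported in $(\frac{k-1}m,\frac km)$. For $0<\varepsilon<s$, put $h^z_u=\sum_kz_k\beta_k(u/\varepsilon)V_{i_k}$. This is a Cameron–Martin path, because $\int|\widehat{\dot h^z}(\xi)|^2|\xi|^{2H-1}d\xi<\infty$. Let $\mathcal E_\varepsilon(z)=g_1$, where
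$$g_u^{-1}\dot g_u=\sum_kz_k\dot\beta_k(u)\operatorname{Ad}(X_{\varepsilon u})V_{i_k},\qquad g_0=e .$$
The product rule for the interpolated paths, followed by (F1), gives
$$X_t(B+h^z)=\mathcal E_\varepsilon(z)X_t(B)\qquad(t\ge\varepsilon).\tag{1}$$
In particular, the shift does not change $X_{s,t}$.

By ODE theory, $\mathcal E_\varepsilon$ is real analytic in $z$. On each compact set it is $C^1$-close to $\mathcal E$ once $\sup_{u\le\varepsilon}\|\operatorname{Ad}X_u-1\|$ is small, with a threshold independent of $\varepsilon$.

*Absolute continuity.* Let $\Omega_\varepsilon$ be the event that $\mathcal E_\varepsilon$ is a submersion somewhere. Then $\mathbb P(\Omega_\varepsilon)\to1$ as $\varepsilon\to0$. The shift by $h^{z'}$ changes $\mathcal E_\varepsilon(z)$ into $\mathcal E_\varepsilon(z+z')\mathcal E_\varepsilon(z')^{-1}$, so it preserves $\Omega_\varepsilon$.

On $\Omega_\varepsilon$, analyticity makes $\mathcal E_\varepsilon$ a submersion at almost every $z$. Let $\mathcal N$ be a Haar-null Borel set. Fubini's theorem gives a $z$ with $\mathbb P(\Omega_\varepsilon,\ \mathcal E_\varepsilon(z)X_s\in\mathcal N)=0$. By (1) and the Cameron–Martin theorem, $\mathbb P(\Omega_\varepsilon,\ X_s\in\mathcal N)=0$. Now let $\varepsilon\to0$.

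*Lower bound.* Take $x_0$ in the support of $X_s$. Choose the word and the submersion point so that $\mathcal E(z^0)x_0=x$. The inverse function theorem gives a closed ball $D$ around $z^0$, a neighbourhood $U$ of $x$ and $\kappa'>0$ with the following property: every map sufficiently $C^1$-close to $\mathcal E(\cdot)x_0$ on $D$ pushes Lebesgue measure on $D$ to a measure at least $\kappa'1_U\,dy$.

Fix $\varepsilon$ so small that $\mathcal E_\varepsilon(\cdot)X_s$ is such a map on an event $A'$ of positive probability. The Cameron–Martin formula gives
$$\mathbb E\,F(X_s,X_{s,t})=\mathbb E\big[w(z)F(\mathcal E_\varepsilon(z)X_s,X_{s,t})\big],$$
where the random weight $w(z)$ is positive and continuous in $z$. Average over $z\in D$, and restrict to $A=A'\cap\{\min_Dw\ge\eta\}$ with $\eta>0$ small. This proves (b), which in turn completes (a). ∎

**Remark.** In [2] the $V_i$ need not generate $\mathfrak g$, and the conclusion concerns the connected Lie subgroup $G_0$ that they generate. Theorem A covers this case. If $\Phi(X_s)\sim X_t$, then $G_0\cap\Phi^{-1}(G_0)$ is a conull subgroup of $G_0$ by Lemma 1, so it equals $G_0$. The same applies to $\Phi^{-1}$. Hence $\Phi$ restricts to an automorphism of $G_0$.

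## 3. Proof of Theorem A

The "if" direction is (F2). For the converse, assume $\Phi(X_s)\sim X_t$. Replacing $\Phi$ by its inverse if necessary, assume $s<t$, and put $\lambda=(t/s)^H>1$. We write $\phi$ for $d\Phi_e$ and for the maps it induces on quotients.

We first treat simply connected nilpotent groups. We then show in turn that $G$ must be solvable, nilpotent and simply connected.

### 3.1. Simply connected nilpotent groups

For $H=1/2$, the next statement is contained in [15, 16]. As in [16], the proof recovers the covariance from moments.

**Proposition 2.** *Let $G$ be simply connected and nilpotent. Let $X,X'$ be fBms on $G$ with the same $H$ and with covariances $Q,Q'$, not necessarily generating. If $X_1\sim X_1'$, then $Q=Q'$.*

*Proof.* Let $\mathfrak g=\mathfrak g^1\supset\dots\supset\mathfrak g^{r+1}=0$ be the lower central series. Choose a basis $(e_i)$ with weights $w_i\in\{1,\dots,r\}$ such that $\mathfrak g^k=\operatorname{span}\{e_i:w_i\ge k\}$.

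In the enveloping algebra $\mathcal U$, let $\mathcal U_k$ be the span of the ordered Poincaré–Birkhoff–Witt (PBW) monomials of total weight at least $k$. Since $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$, reordering a product never lowers its weight. Hence $\mathcal U_k\mathcal U_l\subset\mathcal U_{k+l}$, and $\mathcal U/\mathcal U_{2r+1}$ is a finite-dimensional algebra.

The formula $\iota(\exp x)=\sum_n x^n/n!$ defines a homomorphism from $G$ into the units of this algebra. Solving the linear equation for $\iota(X)$ gives the finite sum
$$\iota(X_1)=\sum_n\mu(\mathbf B^n).$$
Here $\mathbf B^n\in\mathfrak g^{\otimes n}$ is the $n$-th iterated integral of $B$ over $[0,1]$, and $\mu$ is multiplication.

By symmetry, $\mathbb E\mathbf B^n=0$ for odd $n$. Wick's formula for the interpolated paths, followed by (F1), gives
$$\mathbb E\mathbf B^2=\tfrac12Q,\qquad \mathbb E\mathbf B^{2n}=L_n(Q^{\otimes n}).$$
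Here $L_n$ is a linear combination of permutations of tensor factors, one for each pairing, and it depends only on $n$ and $H$. The coefficients do converge: the coefficient of a pairing is the expected iterated integral of a standard $n$-dimensional fBm along the word that gives each pair its own letter.

Suppose that $D=Q-Q'=\sum D_{ij}e_i\otimes e_j$ is nonzero. Let $k\le2r$ be the least value of $w_i+w_j$ with $D_{ij}\ne0$. For $n\ge2$, telescoping shows that every term of $Q^{\otimes n}-Q'^{\otimes n}$ has weight at least $k+2$. So $\mathbb E\iota(X_1)=\mathbb E\iota(X_1')$ implies $\mu(D)\in\mathcal U_{k+1}$.

But $D$ is symmetric, so
$$\mu(D)=\sum_iD_{ii}e_i^2+2\sum_{i<j}D_{ij}e_ie_j+(\text{an element of }\mathfrak g).$$
This has a nonzero PBW coefficient of weight $k$, a contradiction. ∎

Suppose now that $G$ is simply connected and nilpotent. Proposition 2 and (F2) give $(\phi\otimes\phi)Q=\lambda^2Q$. So $\phi$ preserves $\mathfrak v$, and $\phi/\lambda$ is orthogonal on $\mathfrak v$.

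The space $\mathfrak v^{(k)}$ is a $\phi$-equivariant quotient of $\mathfrak v^{\otimes k}$, so all eigenvalues of $\phi$ on it have modulus $\lambda^k$. These moduli are distinct, so the sum $\mathfrak g=\sum_k\mathfrak v^{(k)}$ is direct. Thus $(G,\mathfrak v)$ is a Carnot group and $\Phi$ is a similarity of ratio $\lambda$.

### 3.2. The group is solvable

For $H\le1/2$ we use the reflection positivity of fBm, a property discussed by Jorgensen, Neeb and Ólafsson [9].

**Lemma 3.** *Let $H\le1/2$, and let $f$ be a nonconstant continuous positive definite function on $G$. Then $\psi(u)=\mathbb Ef(X_u)$ is positive and strictly decreasing on $[0,\infty)$.*

*Proof.* Extend $B$ to a two-sided fBm and put $B^\pm_u=B_{\pm u}$ for $u\geq0$. In each coordinate, the cross-covariance of $B^+$ and $B^-$ is
$$C(u,v)=\tfrac12\big(u^{2H}+v^{2H}-(u+v)^{2H}\big).$$
This vanishes for $H=1/2$. For $H<1/2$ it is a positive multiple of $\int_0^\infty(1-e^{-ru})(1-e^{-rv})r^{-1-2H}dr$. So $C$ is positive semidefinite.

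Let $R$ be the covariance of a real fBm. Then $R-C$ is also positive semidefinite, being the covariance of a coordinate of $(B^+-B^-)/\sqrt2$. We can therefore realize $B^\pm=\zeta+\eta^\pm$, where $\zeta,\eta^+,\eta^-$ are independent Gaussian processes with covariances $C$, $R-C$ and $R-C$. Given $\zeta$, the solutions $X^\pm$ driven by $B^\pm$ are independent and identically distributed.

Solving the equation over $[-u,v]$ shows that $(X_u^-)^{-1}X_v^+\sim X_{u+v}$. Write $f(g)=\langle\pi(g)w,w\rangle$ with $\pi$ unitary, and put $W_u=\mathbb E[\pi(X^+_u)w\mid\zeta]$. Then
$$\psi(u+v)=\mathbb E\langle\pi(X_v^+)w,\pi(X_u^-)w\rangle=\mathbb E\langle W_v,W_u\rangle .$$
So the kernel $\psi(u+v)$ is positive semidefinite. Since $\psi$ is bounded and continuous, the Bernstein–Widder theorem gives $\psi(u)=\int_{[0,\infty)}e^{-ur}\nu(dr)$ for a finite positive measure $\nu$.

By Lemma 1, $\psi(u)<f(e)=\psi(0)$ for $u>0$. Hence $\nu$ charges $(0,\infty)$, and the claim follows. ∎

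Suppose, for a contradiction, that $\mathfrak s=\mathfrak g/\operatorname{rad}\mathfrak g$ is nonzero. The adjoint action maps $G$ onto the closed matrix group $S=\operatorname{Aut}(\mathfrak s)^0$. The image $Y$ of $X$ is an fBm on $S$ with a generating driving space, and
$$\phi Y_s\phi^{-1}\sim Y_t.\tag{2}$$
On $\mathfrak s$ we have $\det\phi=\pm1$, because $\phi$ preserves the Killing form.

**The case $H\le1/2$.** Take a nonconstant positive definite $f\in C_c(S)$, and put $b_n=\mathbb Ef(\phi^{-n}Y_s\phi^n)$. By (2), $b_{n-1}=\mathbb Ef(\phi^{-n}Y_t\phi^n)$. Lemma 3 therefore gives
$$0<b_0<b_1<b_2<\cdots.\tag{3}$$

If $(\phi^{-n})_{n\ge0}$ is bounded, it is relatively compact in $GL(\mathfrak s)$. Then $\phi^{n_k}\to1$ for some integers $n_k\ge1$. So $b_{n_k}\to b_0$, contradicting (3).

Otherwise, consider the linear maps $C_n(M)=\phi^{-n}M\phi^n$ on the linear span of $S$. This span contains $\operatorname{ad}\mathfrak s$, and $C_n(\operatorname{ad}x)=\operatorname{ad}(\phi^{-n}x)$. So along a subsequence, $\|C_n\|\to\infty$ and $C_n/\|C_n\|\to C_\infty\ne0$.

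The zeros of the nonzero analytic map $C_\infty|_S$ form a Haar-null set. By Lemma 1, $\|C_n(Y_s)\|\to\infty$ almost surely along the subsequence. Since $f$ has compact support, $b_n\to0$ along it. This again contradicts (3).

**The case $H>1/2$.** This is the only place where $T$ is needed. Let $\ell=\dim\mathfrak s$ and $m(u)=\mathbb E(\operatorname{tr}Y_u-\ell)^2$. By (2), $m(s)=m(t)$.

First, $m$ is finite and is an entire function of $u^H$. Indeed, increments of fBm are now positively correlated. By Wick's formula, the second moment of an iterated integral of length $k$ over $[0,u]$ is therefore largest for a constant word. So it is at most
$$\mathbb E(B^1_u)^{2k}/k!^2\le 2^ku^{2kH}/k! .$$
The iterated-integral series of $Y_u$ and of $Y_u\otimes Y_u$ thus converge absolutely in $L^1$. By scaling, their expectations are everywhere convergent power series in $u^H$.

Second, $\inf_{u\ge a}m(u)>0$ for every $a>0$. To see this, consider the finite-dimensional space of functions $y\mapsto\operatorname{tr}(yM)$ on $S$, with $M\in\operatorname{End}\mathfrak s$. Under right translation it is a quotient of $\mathfrak s^{\oplus\ell}$, which has no trivial constituent. So it contains no nonzero constant. By analyticity, the same holds after restriction to any nonempty open set. Lemma 1(b) at time $a$ now gives, for all $u\ge a$,
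$$m(u)\ge\kappa\,\mathbb P(A)\inf_M\int_U(\operatorname{tr}(yM)-\ell)^2dy>0 .$$

Since $m(0)=0$, these two facts show that $m$ is strictly increasing on some interval $[0,a]$. Choose $T\in(0,a)$ with $m(T)<\inf_{u\ge a}m(u)$. This $T$ does not depend on $\Phi$. If $s<T$, then $m(t)>m(s)$ for every $t>s$, a contradiction.

Hence $G$ is solvable in both cases.

### 3.3. The group is nilpotent

By Lie's theorem, $\operatorname{Ad}$ is triangular on $\mathfrak g_{\mathbb C}$, with diagonal characters $\chi_j:G\to\mathbb C^\times$. The representation $\operatorname{Ad}\circ\Phi$ is equivalent to $\operatorname{Ad}$. So the list $(\chi_j\circ\Phi)$ is a permutation of the list $(\chi_j)$.

For any character $\chi$ we have $\chi(X_u)=\exp d\chi(B_u)$. Therefore
$$\operatorname{Var}\log|\chi(X_u)|-2\log\mathbb E\frac{\chi(X_u)}{|\chi(X_u)|}=u^{2H}\sum_i|d\chi(V_i)|^2 .$$
Sum this over the $\chi_j$ and use $\Phi(X_s)\sim X_t$. We obtain $(t^{2H}-s^{2H})\sum_{i,j}|d\chi_j(V_i)|^2=0$. Since $\mathfrak v$ generates $\mathfrak g$, every $d\chi_j$ vanishes. By Engel's theorem, $\mathfrak g$ is nilpotent.

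### 3.4. The group is simply connected

The exponential map now identifies $G$ with $\mathfrak g/\Gamma$, where $\Gamma$ is a discrete subgroup of the centre of $\mathfrak g$. Let $\mathfrak t$ be the span of $\Gamma$. Since $\phi\Gamma=\Gamma$, we have $|\det\phi|_{\mathfrak t}|=1$. We show that every eigenvalue of $\phi|_{\mathfrak t}$ has modulus greater than $1$. This forces $\mathfrak t=0$.

Section 3.1 applies to the simply connected group $G/\exp\mathfrak t$. So $\bar{\mathfrak g}=\mathfrak g/\mathfrak t$ is zero or is stratified with first layer the image of $\mathfrak v$. All eigenvalues of $\phi$ on $\bar{\mathfrak g}$ have modulus greater than $1$. The same then holds on $[\mathfrak g,\mathfrak g]$, which is a quotient of $\bar{\mathfrak g}\otimes\bar{\mathfrak g}$, and hence on $\mathfrak t_1=\mathfrak t\cap[\mathfrak g,\mathfrak g]$. It remains to treat $\mathfrak t/\mathfrak t_1$.

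Let $\mathfrak v_0=\mathfrak v\cap\mathfrak t$, let $\mathfrak v_1$ be its orthogonal complement in $\mathfrak v$, and put $\mathfrak g_1=\mathfrak v_1+[\mathfrak g,\mathfrak g]$. The stratification of $\bar{\mathfrak g}$ gives $\mathfrak g_1\cap\mathfrak t=\mathfrak t_1$. Since $\mathfrak g=\mathfrak v_0+\mathfrak g_1$, it follows that $\mathfrak t=\mathfrak v_0+\mathfrak t_1$. Choose a linear projection $P:\mathfrak g\to\mathfrak t$ with $P\mathfrak g_1=\mathfrak t_1$.

Let $B^{(0)}$ be the $\mathfrak v_0$-component of $B$. Since $\mathfrak v_0$ is central, $X_u=\exp(\Lambda_u)\exp(B^{(0)}_u)$, where $\Lambda_u\in\mathfrak g_1$ is independent of $B^{(0)}$.

Let $\Gamma^*=\{\xi\in\mathfrak t^*:\xi(\Gamma)\subset2\pi\mathbb Z\}$. For $\xi\in\Gamma^*$, let $a_u(\xi)$ be the supremum of $|\mathbb Ef(X_u)|$ over Borel functions satisfying
$$|f|\le1,\qquad f(g\exp z)=e^{i\xi(z)}f(g)\quad(z\in\mathfrak t).$$
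Our hypothesis gives $a_t(\xi)=a_s(\xi\circ\phi)$.

Let $q(\xi)$ be the squared norm of $\xi|_{\mathfrak v_0}$. Then
$$\big|\mathbb Ee^{i\xi(P\Lambda_u)}\big|\ \le\ a_u(\xi)\,e^{u^{2H}q(\xi)/2}\ \le\ 1.\tag{4}$$
The upper bound follows from independence. The lower bound follows by taking $f(\exp x)=e^{i\xi(Px)}$.

Let $\eta\in\mathfrak t^*$ vanish on $\mathfrak t_1$. By Dirichlet's approximation theorem, there are integers $n_k\to\infty$ and $\xi_k\in\Gamma^*$ with $\xi_k-n_k\eta\to0$. Since $P\Lambda_u\in\mathfrak t_1$, the left side of (4) tends to $1$ along $\xi_k$. Hence
$$-2n_k^{-2}\log a_u(\xi_k)\to u^{2H}q(\eta).$$
The same argument applies to $\xi_k\circ\phi$ and $\eta\circ\phi$. Comparing the two limits gives $q(\eta\circ\phi)=\lambda^2q(\eta)$.

The form $q$ is positive definite on the annihilator of $\mathfrak t_1$, because $\mathfrak t=\mathfrak v_0+\mathfrak t_1$. So the eigenvalues of $\phi$ on $\mathfrak t/\mathfrak t_1$ have modulus $\lambda>1$.

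Thus $\mathfrak t=0$, and Section 3.1 completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Put $\lambda=c^H$. Let $\rho$ be the left-invariant Carnot–Carathéodory distance defined by $\mathfrak v$. It induces the topology of $G$, and its closed balls are compact. A smooth function is $L$-Lipschitz for $\rho$ if and only if $|\nabla f|\le L$.

We first show that $\Phi$ is a homothety of $\rho$. This forces $G=N_\theta$. A variance computation then rules out $\theta\ne0$ unless $H=1/2$.

### 4.1. Automatic regularity

**Proposition 4.** *A Borel map $\Phi:G\to G$ satisfying condition 1 agrees a.e. with a $\lambda$-Lipschitz map. If $\Phi$ is injective, this map is a bijection that multiplies $\rho$ by $\lambda$.*

*Proof.* Let $f\in C_c^\infty(G)$ with $|\nabla f|\le1$, and put $u=f\circ\Phi$. For a probability density $\psi\in C_c^\infty(G)$, the function
$$u_\psi(g)=\int u(yg)\psi(y)\,dy$$
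is smooth and bounded. Suppose first that $\psi$ is supported in a set $U$ from Lemma 1(b). For $p\geq1$, Jensen's inequality, Lemma 1(b) and condition 1 give
$$\begin{aligned}\mathbb E\big[1_A|u_\psi(X_{s,t_n})-u_\psi(e)|^p\big]&\le\frac{\|\psi\|_\infty}\kappa\,\mathbb E|u(X_{t_n})-u(X_s)|^p\\&=\frac{\|\psi\|_\infty}\kappa\,\mathbb E|f(X_{ct_n})-f(X_{cs})|^p.\end{aligned}\tag{5}$$

Each $\gamma_n=(B_{t_n}-B_s)/(t_n-s)^H$ has the law of a standard Gaussian vector $\gamma$ in $\mathfrak v$. Its covariance with any fixed $B_r$ is $O((t_n-s)^{\min(H,1-H)})$, which tends to $0$. Approximating $1_A$ in $L^2$ by bounded continuous functions of finitely many $B_r$, we get
$$\mathbb E\big[1_A|\langle v,\gamma_n\rangle|^p\big]\to\mathbb P(A)\,|v|^p\,\mathbb E|\gamma^1|^p\qquad(v\in\mathfrak v),$$
where $\gamma^1$ is one coordinate of $\gamma$. Divide (5) by $(t_n-s)^{pH}$ and apply (F3) on both sides. In the limit,
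$$\mathbb P(A)\,|\nabla u_\psi(e)|^p\,\mathbb E|\gamma^1|^p\le\frac{\|\psi\|_\infty}\kappa\,\lambda^p\,\mathbb E|\gamma|^p .$$
The ratio $\mathbb E|\gamma|^p/\mathbb E|\gamma^1|^p$ grows at most polynomially in $p$. Taking $p$-th roots and letting $p\to\infty$ gives $|\nabla u_\psi(e)|\le\lambda$.

A partition of unity extends this bound to every probability density $\psi\in C_c^\infty(G)$. Since $u_\psi(gh)=u_{\psi(\cdot\,g^{-1})}(h)$, we get $|\nabla u_\psi|\le\lambda$ everywhere. Let $\psi$ run through an approximate identity. Then $u_\psi\to u$ in $L^1_{\rm loc}$, so $u$ is $\lambda$-Lipschitz on a conull set.

There is a countable family of such functions $f$ with $\rho(x,y)=\sup_f|f(x)-f(y)|$. To obtain one, mollify as above the functions $(R-\rho(a,\cdot))_+$, with $R\in\mathbb N$ and $a$ in a countable dense set. Hence $\Phi$ is $\lambda$-Lipschitz on a conull set. By completeness, it agrees a.e. with a $\lambda$-Lipschitz map $\tilde\Phi:G\to G$.

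If $\Phi$ is injective, the Lusin–Souslin theorem gives a Borel map $\Psi$ with $\Psi\circ\Phi=\mathrm{id}$. It satisfies condition 1 with $(1/c,cs,ct_n)$ in place of $(c,s,t_n)$. So it has a $\lambda^{-1}$-Lipschitz version $\tilde\Psi$.

Both $X_s$ and $\Phi(X_s)$ have laws equivalent to Haar measure. Therefore $\tilde\Psi\tilde\Phi=\mathrm{id}$ almost everywhere, and hence everywhere. It follows that $\tilde\Phi$ multiplies distances by exactly $\lambda$. Its image is complete and conull, so it is all of $G$. ∎

### 4.2. Groups admitting a homothety

This step is geometric and essentially known. See Le Donne [12], Cowling et al. [5], and the theory of modifications of Gordon and Wilson [8]. We derive the form we need from two published theorems.

* **Mitchell [14].** As $R\to\infty$, the spaces $(G,R\rho,e)$ converge in the pointed Gromov–Hausdorff sense to a Carnot group $N$ with its Carnot–Carathéodory distance.
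* **Isometries are affine [10, 13].** The isometry group of a Carnot group $N$ is $N\rtimes K$.

Left translations of $N_\theta$ belong to $N\rtimes K$. So $N_\theta$ and $N$ have the same distance.

**Lemma 5.** *If a bijection of $G$ multiplies $\rho$ by $\lambda\neq1$, then $G$ is isomorphic to some $N_\theta$. The isomorphism takes $\mathfrak v$ isometrically onto the first layer.*

*Proof.* By homogeneity, the pointed spaces $(G,\lambda^n\rho,e)$, $n\in\mathbb Z$, are all isometric. Proper pointed limits are unique, so Mitchell's theorem gives an isometry $J:G\to N$ with $J(e)=e$.

Transporting left translations by $J$ gives a continuous, hence smooth, homomorphism $j:G\to N\rtimes K$. The orbit map $J(g)=j(g)e$ is a smooth bijection of constant rank, so it is a diffeomorphism. A smooth curve is horizontal exactly when it is locally Lipschitz, and its metric speed is then its horizontal speed. Hence $dJ_e$ takes $\mathfrak v$ isometrically onto the first layer.

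The action of $j(G)$ is simply transitive. So its Lie algebra is a graph $\mathfrak h=\{x+\theta(x):x\in\mathfrak n\}$, where $\theta:\mathfrak n\to\mathfrak k$ is linear. We show that $\theta$ is a twist.

The image $\mathfrak a=\theta(\mathfrak n)$ is a subalgebra of $\mathfrak k$ and a quotient of $\mathfrak h$. If it were not abelian, $\mathfrak h$ would have a nonzero compact semisimple quotient. By the theorems of Levi and Weyl, $G$ would then have a nontrivial compact subgroup. This is impossible, because $G$ is diffeomorphic to $N$ and hence contractible. So $\mathfrak a$ is abelian.

Write $\mathfrak n=\mathfrak n_0\oplus\mathfrak n_1$, where $\mathfrak n_0$ is the common kernel of $\mathfrak a$ and $\mathfrak n_1=\mathfrak a\mathfrak n$. This splitting respects the layers. Choose $x+D\in\mathfrak h$ such that $D\in\mathfrak a$ is invertible on $\mathfrak n_1$. For $y$ in a single layer,
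$$\operatorname{Ad}(\exp y)(x+D)=x+D-Dy+(\text{terms in higher layers}).$$
Removing the $\mathfrak n_1$-component one layer at a time, we find $b\in N$ such that $\mathfrak h'=\operatorname{Ad}(b)\mathfrak h$ contains $x_0+D$ with $x_0\in\mathfrak n_0$. The conjugate group is also simply transitive, so $\mathfrak h'$ is the graph of a linear map $\theta':\mathfrak n\to\mathfrak a$.

The operator $\operatorname{ad}(x_0+D)$ preserves $\mathfrak h'$, $\mathfrak n_0\oplus\mathfrak a$ and $\mathfrak n_1$. It is nilpotent on the second of these spaces and invertible on the third. Therefore
$$\mathfrak h'=\big(\mathfrak h'\cap(\mathfrak n_0\oplus\mathfrak a)\big)\oplus(\mathfrak h'\cap\mathfrak n_1).$$
Since $\mathfrak h'$ projects onto $\mathfrak n$, we get $\mathfrak n_1\subset\mathfrak h'$. Then, for all $x,y\in\mathfrak n$,
$$[x,y]=[x+\theta'(x),y+\theta'(y)]-\theta'(x)y+\theta'(y)x\in\mathfrak h' .$$
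So $\mathfrak h'$ contains $[\mathfrak n,\mathfrak n]+\mathfrak n_1$. This subspace is $\operatorname{Ad}(b)$-invariant, so $\mathfrak h$ contains it too. In other words, $\theta$ vanishes on it.

Thus $\theta$ is a twist. The group $j(G)$ and the graph of $\tau$ are connected and have the same Lie algebra, so they coincide. Hence $J:G\to N_\theta$ is an isomorphism. ∎

### 4.3. The variance detects the twist

Let $X$ be fBm on $N_\theta$. Let $\Pi:N\to\mathfrak v$ be the first-layer component of the logarithm of $N$, and put $Z_t=\Pi(X_t)$.

The operators $\theta(v)$ commute and are skew on $\mathfrak v$. So there is an orthogonal splitting $\mathfrak v=\mathfrak v_0\oplus\mathbb C^m$ in which $\theta(v)$ kills $\mathfrak v_0$ and acts on the $j$-th copy of $\mathbb C$ by $i\alpha_j(v)$. Each $\alpha_j$ is a nonzero real linear form on $\mathfrak v$. Since $\theta$ is a twist, each $\alpha_j$ vanishes on $\mathbb C^m$. Also, $m=0$ if and only if $\theta=0$.

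The left-invariant field of $N_\theta$ defined by $v$ has value $dL^N_x(\tau(x)v)$ at $x$, where $L^N$ is left translation in $N$. Moreover, $\tau$ is a homomorphism from $N_\theta$ to an abelian group. Hence solving the equation on $N_\theta$ with a piecewise smooth driver $b$ is the same as solving it on $N$ with the driver
$$z_t=\int_0^te^{\theta(b_u)}\,db_u.\tag{6}$$

**Proposition 6.** *Write $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$. Then*
$$\frac{\operatorname{Var}Z_t}{t^{2H}}=d-2H(2H-1)\sum_{j=1}^m\iint_{[0,1]^2}\frac{1-e^{-|\alpha_j|^2t^{2H}|u-v|^{2H}/2}}{|u-v|^{2-2H}}\,du\,dv.\tag{7}$$
*If $H\ne1/2$ and $\theta\ne0$, this is strictly monotone in $t$. If $H=1/2$, then $X$ has the law of Brownian motion on $N$.*

*Proof.* The $\mathfrak v_0$-component of $Z$ is that of $B$. Fix one complex coordinate, with linear form $\alpha$, and let $\beta$ be the corresponding coordinate of $B$. It is independent of $\alpha(B)$.

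Divide $[0,t]$ into $n$ equal intervals $I_k$, and let $B^{(n)}$ be the linear interpolation. By (6) and (F1), this coordinate of $Z_t$ is the limit in probability of
$$\Sigma_n=\sum_kg_k\,\Delta_k\beta,\qquad g_k=\frac nt\int_{I_k}e^{i\alpha(B^{(n)}_u)}du ,$$
where $\Delta_k\beta$ is the increment over $I_k$.

Let $r_{kl}$ be the covariance of the increments of a real fBm over $I_k$ and $I_l$, and put $r_k=\sum_lr_{kl}$. The function $u\mapsto\mathbb EB^1_uB^1_t$ increases on $[0,t]$, so $r_k\ge0$. Also $\sum_kr_k=t^{2H}$. Given $\alpha(B)$, the variable $\Sigma_n$ is centred Gaussian, with
$$\mathbb E\big[|\Sigma_n|^2\,\big|\,\alpha(B)\big]=2\sum_kr_k|g_k|^2-\sum_{k\ne l}r_{kl}|g_k-g_l|^2.\tag{8}$$

For $k\ne l$ we have
$$r_{kl}=H(2H-1)\iint_{I_k\times I_l}|u-v|^{2H-2}du\,dv,\qquad |r_{kl}|\le Cn^{-2H}|k-l|^{2H-2},$$
and
$$\|g_k-g_l\|_{L^4}\le C(|k-l|/n)^H,\qquad \|g_k-e^{i\alpha(B_{kt/n})}\|_{L^4}\le Cn^{-H}.$$
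Since $H>1/4$, the terms of (8) with $0<|k-l|\le\varepsilon n$ have total $L^2$ norm at most
$$Cn^{1-4H}\sum_{1\le j\le\varepsilon n}j^{4H-2}\le C\varepsilon^{4H-1}.\tag{9}$$
Taking $\varepsilon=1$ shows that (8) is bounded in $L^2$. By conditional Gaussianity, $\Sigma_n$ is bounded in $L^4$. So its first two moments pass to the limit, and the limit is centred.

Now take expectations in (8). The first sum tends to $2t^{2H}$. Away from the diagonal, the second is a Riemann sum up to a vanishing error. Near the diagonal it is controlled by (9). Therefore
$$\lim_n\mathbb E|\Sigma_n|^2=2t^{2H}-2H(2H-1)\iint_{[0,t]^2}\big(1-e^{-|\alpha|^2|u-v|^{2H}/2}\big)|u-v|^{2H-2}du\,dv .$$
Summing over the coordinates and rescaling gives (7). Each integrand in (7) is strictly increasing in $t$, which proves the monotonicity.

For $H=1/2$, (6) holds in the Stratonovich sense. Its Itô correction is $\frac12e^{\theta(B_u)}\sum_i\theta(V_i)V_i\,du$. This vanishes, as one sees in an orthonormal basis adapted to $\mathfrak v_0\oplus\mathbb C^m$. Since $e^{\theta(B_u)}$ is orthogonal, Lévy's characterization shows that $Z$ is a standard Brownian motion in $\mathfrak v$. The process $X$ is the solution on $N$ driven by $Z$, so it is Brownian motion on $N$. ∎

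### 4.4. Conclusion

Condition 3 implies condition 2 by (F2), together with Proposition 6 when $H=1/2$. Changing $\Phi$ on a null set is harmless by Lemma 1. Condition 2 trivially implies condition 1.

Assume condition 1. By Proposition 4 and Lemma 5, we may take $G=N_\theta$, and after a change on a null set $\Phi$ is a homothety of $N$ of ratio $\lambda$. Since isometries of $N$ are affine,
$$\Phi(x)=a\cdot\delta_\lambda k(x)\qquad\text{for some }a\in N,\ k\in K .$$
Thus $\Pi(\Phi(x))=\Pi(a)+\lambda k\,\Pi(x)$. The identity $\Phi(X_s)\sim X_{cs}$ now gives $\operatorname{Var}Z_{cs}=c^{2H}\operatorname{Var}Z_s$. So (7) takes the same value at $s$ and at $cs$. If $H\ne1/2$, Proposition 6 forces $\theta=0$.

For every $H$, therefore, $X$ has the law of fBm on $N$. By (F2), $\delta_\lambda k(X_s)\sim X_{cs}$, and hence $a\cdot X_{cs}\sim X_{cs}$. If $a\ne e$, the powers $a^n$ leave every compact set, so no probability measure is invariant under left translation by $a$. Hence $a=e$, and condition 3 holds. ∎

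## References

1. M. Abbassi, Processus de Lévy autosimilaires sur les groupes de Lie, *C. R. Acad. Sci. Paris* 348 (2010), 1207–1210.
2. F. Baudoin, L. Coutin, Self-similarity and fractional Brownian motions on Lie groups, *Electron. J. Probab.* 13 (2008), 1120–1139; arXiv:math/0603199.
3. T. Cass, P. Friz, Densities for rough differential equations under Hörmander's condition, *Ann. of Math.* 171 (2010).
4. L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, *Probab. Theory Related Fields* 122 (2002).
5. M. Cowling, V. Kivioja, E. Le Donne, S. Nicolussi Golo, A. Ottazzi, From homogeneous metric spaces to Lie groups, arXiv:1705.09648.
6. N. Evseev, Brownian path preserving mappings on the Heisenberg group, arXiv:2211.02258.
7. P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
8. C. Gordon, E. Wilson, Isometry groups of Riemannian solvmanifolds, *Trans. Amer. Math. Soc.* 307 (1988).
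9. P. Jorgensen, K.-H. Neeb, G. Ólafsson, Reflection negative kernels and fractional Brownian motion, arXiv:1805.02593.
10. V. Kivioja, E. Le Donne, Isometries of nilpotent metric groups, *J. Éc. polytech. Math.* 4 (2017).
11. H. Kunita, Stable limit distributions over a nilpotent Lie group, *Proc. Japan Acad. Ser. A* 71 (1995).
12. E. Le Donne, A metric characterization of Carnot groups, arXiv:1304.7493.
13. E. Le Donne, A. Ottazzi, Isometries of Carnot groups and sub-Finsler homogeneous manifolds, *J. Geom. Anal.* 26 (2016).
14. J. Mitchell, On Carnot–Carathéodory metrics, *J. Differential Geom.* 21 (1985).
15. D. Neuenschwander, Uniqueness of embedding of Gaussian probability measures into a continuous convolution semigroup on simply connected nilpotent Lie groups, *C. R. Math.* 346 (2008), 887–892.
16. G. Pap, Uniqueness of embedding into a Gaussian semigroup on a nilpotent Lie group, *Arch. Math.* 62 (1994).
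17. E. Siebert, Semistable convolution semigroups on measurable and topological groups, *Ann. Inst. H. Poincaré Probab. Statist.* 20 (1984), 147–164.
18. M. Tehranchi, If $B$ and $f(B)$ are Brownian motions, then $f$ is affine, arXiv:1307.3155.
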